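\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}_2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tn}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
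\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The optimal rate of normal approximation for the stochastic heat equation with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C.~Chong and T.~Delerue [\textit{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{8} (2020) 362--401] proved that a Lindeberg condition decides whether solutions to the stochastic heat equation with normalized L\'evy noise converge in law to the solution with Gaussian noise. We determine the speed of this convergence under the same hypotheses: a Lipschitz coefficient and a noise of finite variance. If $Q$ is the normalized L\'evy measure and $\Lambda=\int z^2(1\wedge|z|^{2/3})\,Q(\dd z)$, the squared Wasserstein distance in $L^2$ between the two solutions is at most a multiple of $\Lambda$. For every $Q$, the reverse inequality holds up to a logarithmic factor. This factor is absent in the standard examples, where we obtain the exact rate, and we show that it cannot be removed in general. The upper bound comes from a causal multiscale coupling of the two noises. It also yields an improved rate for schemes that replace the small jumps by a Gaussian noise.
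\end{abstract}

\section{Introduction}

The central limit theorem justifies replacing many small random impulses by a Gaussian noise, and the Berry--Esseen theorem tells us how large an error this causes. For stochastic PDEs, the first step goes back to J.~B.~Walsh \cite{Walsh}, who considered the potential of a neuron receiving Poisson impulses. This paper is about the second step, for the equation
\begin{equation}\label{eq:SHE}
\partial_t u(t,x)=\partial_{xx}u(t,x)+f(u(t,x))\dot L(t,x),\qquad (t,x)\in[0,T]\times[0,\pi],
\end{equation}
with zero initial and boundary values. Here $f$ is Lipschitz continuous and $L$ is a centered L\'evy space--time white noise. We write $u^L$ for the solution and $W$ for a standard Gaussian white noise.

Let $L_n$ be pure-jump noises of variance one with L\'evy measures $Q_n$. Chong and Delerue \cite[Theorem~2.1]{CD} showed that, if $f(0)\neq0$, then $u^{L_n}$ converges in law to $u^W$ exactly when
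\begin{equation}\label{eq:Lind}
\int_{|z|>\kappa}z^2\,Q_n(\dd z)\longrightarrow0\qquad\text{for all }\kappa>0.
\end{equation}
This is the condition found for L\'evy processes in \cite{AR,CR}, and the result was carried over to the wave equation in \cite{Del}. The proofs in \cite{CD,Del} use compactness and martingale problems, and they give no rate.

Our first result is that the error is governed by the quantity
\begin{equation}\label{eq:Lambda}
\Lambda=\int_\R z^2\,\big(1\wedge|z|^{2/3}\big)\,Q(\dd z),
\end{equation}
which tends to zero if and only if \eqref{eq:Lind} holds. We couple $L$ and $W$ so that $\E|u^L(t,x)-u^W(t,x)|^2\le C\Lambda$ for all $(t,x)$. The exponent has a simple explanation. A Gaussian white noise gives a mass of order $\la^{3/2}$ to a rectangle of duration $\la^2$ and width $\la$. A jump of size $z$ therefore stands out up to the scale $\la=|z|^{2/3}$, and below this scale the response to the jump has squared $L^2$-norm of order $z^2\la$.

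Our second result is a lower bound that holds for all couplings. It shows, for instance, that for Poisson impulses of intensity $n$ the Wasserstein distance in $L^2$ between the solutions has the exact order $n^{-1/6}$. For arbitrary $Q$ and bounded $f$, the squared distance lies between multiples of $\Lambda/\log^{1/3}(e/\Lambda)$ and $\Lambda$. One would like a single function of $Q$ that gives the exact order for every $f$. We prove that none exists: for one family of noises, the two bounds are attained by two different coefficients.

Rates for the Gaussian substitution of jumps are known for finite-dimensional equations; see \cite{Fournier,BQ}. For the nonlinear heat equation, the closest quantitative work we know is that of Joseph \cite{Joseph}. He treats a lattice equation with i.i.d.\ noise having more than two moments and couples block sums at one scale, which gives polynomial upper bounds. The recent quantitative limit theorems for L\'evy-driven equations in \cite{BZ,LW} concern a different limit, namely large spatial averages of one solution.

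Two difficulties arise in reaching the optimal order. The coupling has to be accurate at all scales at once. It also has to be causal, because for a merely Lipschitz $f$ we rely on It\^o's isometry to compare the solutions. We embed the cell sums of $L$ into Brownian motions by Skorokhod's method and assemble $W$ from pieces of these paths. Surplus pieces are passed to larger cells, always forward in time. This allocation is a variant of the hierarchical greedy matching of Kanoria \cite{Kanoria}, which builds on \cite{AKT}. It loses no logarithm because space--time has parabolic dimension three. Rare large jumps need a second device: we first merge them with the Gaussian noise already constructed. For this we use a filtering martingale of the type employed by Eldan, Mikulincer and Zhai \cite{EMZ}.

The coupling also bears on simulation, where the small jumps are often discarded \cite{CCK}. The introduction of \cite{CD} asks to what extent a Gaussian replacement of these jumps improves the rate for stochastic PDEs. Corollary~\ref{cor:small} shows that the mean-square error bound improves by the factor $(\eps/\sigma(\eps))^{2/3}$, where $\sigma^2(\eps)$ is the variance of the jumps below $\eps$.

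Section~\ref{sec:results} contains the setting, the main theorem, its consequences and the outline of the proof. Section~\ref{sec:details} contains the details.

\section{Results}\label{sec:results}

\subsection{Preliminaries}

Fix $T>0$ and let $D=[0,T]\times[0,\pi]$. By a \emph{L\'evy noise} we mean a random measure
\[
L(\dd t,\dd x)=\sqrt a\,W'(\dd t,\dd x)+\int_\R z\,(\mu-\nu)(\dd t,\dd x,\dd z).
\]
Here $a\ge0$, $W'$ is a standard Gaussian white noise, and $\mu$ is an independent Poisson random measure with intensity $\nu=\mathrm{Leb}\otimes Q$. We assume that the \emph{variance} $a+\int z^2\,Q(\dd z)$ is finite, and call $L$ \emph{normalized} if it equals one. The noises $\sigma(\eps)^{-1}L^\eps$ of \cite{CD} are the normalized ones with $a=0$. From now on, ``white noise'' always means Gaussian white noise. For normalized $L$ we define $\Lambda\in[0,1]$ by \eqref{eq:Lambda} and put
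\[
q(\delta)=\int_{|z|>\delta}z^2\,Q(\dd z).
\]

We write $L(\ph)$ for the stochastic integral of a predictable field $\ph$. With $e_k(x)=\sqrt{2/\pi}\sin(kx)$, let
\[
G_t(x,y)=\sum_{k\ge1}e^{-k^2t}e_k(x)e_k(y),\qquad g_{t,x}(s,y)=G_{t-s}(x,y)\one_{[0,t)\times[0,\pi]}(s,y).
\]
The mild solution $u^L$ to \eqref{eq:SHE} is the unique predictable field with bounded second moments such that
\[
u^L(\zeta)=L\big(g_\zeta f(u^L)\big),\qquad \zeta\in D.
\]
For normalized noises, the bound on the second moments depends only on $f$ and $T$; see \cite[Lemma~3.1]{CD}. The field $u^W$ is continuous and has bounded moments of all orders \cite[Chapter~3]{Walsh}.

Let $H_{-r}$ be the Sobolev space with norm $\|v\|_{-r}^2=\sum_k(1+k^2)^{-r}\langle v,e_k\rangle^2$. For $r>1/2$, the process $t\mapsto u^L(t,\cdot)$ has a c\`adl\`ag modification $\overline u^L$ in $H_{-r}$; see \cite{CDH} or the proof of Theorem~\ref{thm:sup} below. The Wasserstein distance between the solutions is defined by
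\[
\WW^2(u^L,u^W)=\inf\E\,\|v-v'\|_{L^2(D)}^2,
\]
where the infimum is over all pairs $(v,v')$ with $v\stackrel d=u^L$ and $v'\stackrel d=u^W$.

\subsection{Main result}

\begin{Theorem}\label{thm:main}
Let $f$ be Lipschitz continuous and let $L$ be a normalized L\'evy noise with $\Lambda>0$. The constants below are positive and depend only on $f$, $T$ and their subscripts.
\begin{enumerate}
\item[(1)] There is a coupling of $L$ and $W$, not depending on $f$, such that
\begin{equation}\label{eq:upper}
\sup_{\zeta\in D}\E\,|u^L(\zeta)-u^W(\zeta)|^2\le C\Lambda .
\end{equation}
In particular, $\WW^2(u^L,u^W)\le C\Lambda$. For $r>1/2$ and $0<\vartheta\le1/3$ with $\vartheta<2r-1$, the same coupling satisfies
\begin{equation}\label{eq:sup}
\E\sup_{t\le T}\|\overline u^L_t-\overline u^W_t\|_{-r}^2\le C_{r,\vartheta}\,\Lambda^{\vartheta}.
\end{equation}
\item[(2)] Assume that $f(0)\ne0$. Let $\gamma=1/3$ if $f$ is bounded, and $\gamma=1$ otherwise. Then
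\begin{equation}\label{eq:lower}
\WW^2(u^L,u^W)\ge\frac{c\,\Lambda}{\log^\gamma(e/\Lambda)}.
\end{equation}
Moreover, if $q(\delta)\ge\kappa$ for some $\delta,\kappa\in(0,1]$, then
\begin{equation}\label{eq:lower2}
\WW^2(u^L,u^W)\ge c_\kappa\,\delta^{2/3}.
\end{equation}
\item[(3)] For bounded $f$, neither of the two bounds on $\WW$ in terms of $\Lambda$ can be improved. Let $a=1-p$ and let $Q$ be a mass $p$ at $z=1$, so that $\Lambda=p$. Then, as $p\to0$,
\[
\WW^2(u^L,u^W)\asymp
\begin{cases}
\Lambda/\log^{1/3}(e/\Lambda)&\text{if }f\equiv1,\\
\Lambda&\text{if }f(v)=(1-|v|)_+.
\end{cases}
\]
\end{enumerate}
\end{Theorem}

The optimality statements concern the distance in $L^2(D)$. We do not claim that the exponent in \eqref{eq:sup} is best possible, and we do not know whether $\gamma=1$ is best possible for unbounded $f$.

\begin{Remark}
By H\"older's inequality, part (1) gives the Berry--Esseen type bound
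\[
\WW(u^L,u^W)\le C\Big(\int_\R|z|^3\,Q(\dd z)\Big)^{1/3}.
\]
If $f(0)\neq0$, then \eqref{eq:upper} and \eqref{eq:lower2} give the exact rate in the two standard examples.
\begin{enumerate}
\item[(a)] Fix a L\'evy measure $Q_0$ with $\int z^2\,Q_0(\dd z)=1$ and $\int|z|^{8/3}\,Q_0(\dd z)<\infty$. Let $L_n$ have jumps $z/\sqrt n$ with intensity $nQ_0(\dd z)$. Then $\WW(u^{L_n},u^W)\asymp n^{-1/6}$.
\item[(b)] Let a L\'evy measure have a density comparable to $|z|^{-1-\alpha}$ near $0$, where $0<\alpha<2$. Let $L_\eps$ be the normalized noise formed by its jumps of size at most $\eps$. The jumps of $L_\eps$ are $O(\eps^{\alpha/2})$, and jumps of this order carry a fixed share of the variance. Hence $\WW(u^{L_\eps},u^W)\asymp\eps^{\alpha/6}$.
\end{enumerate}
\end{Remark}

\begin{Remark}
Theorem~\ref{thm:main} implies Theorem~2.1 of \cite{CD}. Since $(1\wedge\kappa^{2/3})q(\kappa)\le\Lambda\le\kappa^{2/3}+q(\kappa)$, condition \eqref{eq:Lind} is equivalent to $\Lambda\to0$. By part (1), it yields the joint convergence in $L^2(D)$ and in the Skorokhod space over $H_{-r}$ proved there.

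Conversely, let $f(0)\neq0$ and assume only that $u_n=u^{L_n}$ converges in law to $u^W$ in $L^2(D)$. For $w(t)=e^{-\beta t}$, It\^o's isometry gives $\E\int_D wu_n^2=\E\int_D\widetilde wf(u_n)^2$, and likewise for $u^W$, where
\[
\widetilde w(s,y)=\int_s^T\!\!\int_0^\pi w(t)G_{t-s}(x,y)^2\,\dd x\,\dd t\le C\beta^{-1/2}w(s).
\]
For large $\beta$, the continuous functional $A(v)=\int_D(w(1+v^2)-2\widetilde wf(v)^2)$ is nonnegative, and $\E A(u_n)=\int_Dw-\E\int_Dwu_n^2$. Fatou's lemma gives $\limsup_n\E\int_D wu_n^2\le\E\int_D w(u^W)^2$. Thus the second moments converge in an equivalent Hilbert norm, and $\WW(u_n,u^W)\to0$ by \cite[Theorem~6.9]{Villani}. Now \eqref{eq:lower} gives \eqref{eq:Lind}.
\end{Remark}

\begin{Corollary}\label{cor:small}
Let $L$ be any L\'evy noise of finite variance, and let $\sigma^2(\eps)=\int_{|z|\le\eps}z^2\,Q(\dd z)$. Let $L^{(\eps)}$ be obtained from $L$ by replacing the compensated jumps of size at most $\eps$ by a white noise of variance $\sigma^2(\eps)$, independent of the remaining part of $L$. Then $L$ and $L^{(\eps)}$ can be coupled, keeping that remaining part fixed, so that
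\[
\sup_{\zeta\in D}\E\,|u^L(\zeta)-u^{L^{(\eps)}}(\zeta)|^2\le C\sigma^2(\eps)\Big(\frac{\eps}{\sigma(\eps)}\Big)^{2/3}.
\]
The constant depends only on $f$, $T$ and the variance of $L$.
\end{Corollary}

If the small jumps are simply discarded, the mean-square error is of order $\sigma^2(\eps)$ already for $f\equiv1$. For the L\'evy measures in example (b), the root-mean-square error thus drops from $\eps^{1-\alpha/2}$ to $O(\eps^{1-\alpha/3})$.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:small}]
The main step is Theorem~\ref{thm:coupling}, which does not involve the equation. It constructs $W$ from the past of $L$ and independent randomness, in such a way that $L(\ph)-W(\ph)$ has second moment $O(\Lambda)$ for all $W$-predictable $\ph$ of parabolic regularity $1/2$. Because the construction is causal, $u^W$ may be integrated against $L$, and
\[
u^L(\zeta)-u^W(\zeta)=L\big(g_\zeta(f(u^L)-f(u^W))\big)+(L-W)\big(g_\zeta f(u^W)\big).
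\]
The first term is handled by Gronwall's lemma. The second involves only the Gaussian solution, which has the moments that $u^L$ may lack. Theorem~\ref{thm:upper} carries this out in the presence of an additional independent noise $J$. The case $J=0$, $\sigma=1$ is \eqref{eq:upper}. For the corollary, we let $J$ be the part of the noise that is kept, and note that the normalized small jumps satisfy $\Lambda\le(\eps/\sigma(\eps))^{2/3}$. Estimate \eqref{eq:sup} is Theorem~\ref{thm:sup}.

Part (2) is Theorem~\ref{thm:lower}. It rests on a Lipschitz functional on $L^2(D)$ that detects large jumps at all scales. Part (3) is Theorem~\ref{thm:examples}.
\end{proof}

\section{Details of the proof}\label{sec:details}

Constants $C$ and $c$ may change from line to line and never depend on $L$. We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$.

\subsection{Coupling of the noises}

For $h=(h_0,h_1)\in\R^2$, let $|h|=|h_0|^{1/2}+|h_1|$. A number is \emph{dyadic} if it belongs to $\{1,\frac12,\frac14,\dots\}$. For dyadic $\la$, a \emph{$\la$-cell in row $n$} is a set
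\[
c=[n\la^2,(n+1)\la^2)\times[k\la,(k+1)\la),\qquad n,k\in\mathbb Z.
\]
Its area is $\la^3$. We write $c^-$ and $c^+$ for its translates in rows $n-1$ and $n+1$, and $\hat c$ for its \emph{parent}, the $2\la$-cell containing it. Each parent has eight children.

We extend $L$ to $\R^2$ and construct all white noises on the box $\cR=[-R,R)\times[0,4)$, where $R=\lceil T\rceil+10$. Each construction uses fresh \emph{auxiliary variables}, independent of everything else. It is \emph{causal} if the output up to any time $t$ is a function of the auxiliary variables and of the input up to time $t$.

Fix a $\sigma$-field $\cA$ that is independent of $L$ and of the auxiliary variables. It is needed only for Corollary~\ref{cor:small} and can be taken trivial for Theorem~\ref{thm:main}. The norm
\[
\tn{X}=\big(\E\big[\E[X^4\mid\cA]^{1/2}\big]\big)^{1/2}
\]
dominates $\|X\|_2$. By the conditional Cauchy--Schwarz inequality,
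\begin{equation}\label{eq:CS}
\E[|Z|X^2]\le\|Z\|_2\,\tn{X}^2\qquad\text{if $Z$ is independent of $\cA$.}
\end{equation}
For a random field $\ph$ on $\R^2$ and $\la\ge0$, let $[\ph]_\la^2$ be the smallest $A\in[0,\infty]$ such that
\[
\int\tn{\ph(\zeta)}^2\,\dd\zeta\le A,\qquad\int\tn{\ph(\zeta+h)-\ph(\zeta)}^2\,\dd\zeta\le A(|h|+\la)\quad\text{for all }h\in\R^2.
\]
This quantity is nonincreasing in $\la$. Whenever it appears in an estimate, we assume that it is finite.

Let $\bar\ph_c$ denote the average of $\ph$ over $c$. Suppose that to each $\la$-cell $c$ we assign a $\la$- or $2\la$-cell $c'$ such that $|\zeta-\zeta'|\le5\la$ on $c\times c'$. By convexity,
\begin{equation}\label{eq:avg}
\sum_c\int_c\tn{\ph(\zeta)-\bar\ph_{c'}}^2\,\dd\zeta\le\la^{-3}\int_{|h|\le5\la}\int\tn{\ph(\zeta+h)-\ph(\zeta)}^2\,\dd\zeta\,\dd h\le C\la[\ph]_\la^2 .
\end{equation}
Let $P^0_\la\ph$, $P^1_\la\ph$ and $P_\la^2\ph$ be the fields that equal $\bar\ph_c$, $\bar\ph_{c^-}$ and $\bar\ph_{c^{--}}$, respectively, on each $\la$-cell $c$. By \eqref{eq:avg} and the triangle inequality,
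\begin{equation}\label{eq:P}
\int\tn{\ph-P^k_\la\ph}^2\le C\la[\ph]_\la^2,\qquad[P^k_\la\ph]_\la\le C[\ph]_\la,\qquad k=0,1,2.
\end{equation}

Our first lemma turns centered cell variables into Gaussian ones.

\begin{Lemma}\label{lem:match}
Let $(Z_c,N_c)$ be i.i.d.\ pairs indexed by the $\la$-cells in $\cR$, where $Z_c$ takes values in a Polish space and
\[
\E[N_c\mid Z_c]=0,\qquad\E N_c^2=p>0,\qquad\E N_c^4\le C_0p^2 .
\]
Let $\cB\supseteq\cA$ be a $\sigma$-field independent of these pairs, and let $\cZ$ be generated by $\cB$ and all $Z_c$. There are i.i.d.\ $\mathcal N(0,p)$ variables $\xi_c$, independent of $\cZ$, with the following properties.
\begin{enumerate}
\item[(a)] The $\xi_c$ in row $n$ are functions of auxiliary variables and of the pairs in rows $\le n$.
\item[(b)] Let $\cZ_n$ be generated by $\cZ$ and the $\xi_c$ in rows $<n$. Let $y$ be a field vanishing outside $[0,T+5]\times[0,4)$ that takes a single $\cZ_n$-measurable value $y_c$ on each $\la$-cell $c$ in row $n$, for all $n$. Then
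\begin{equation}\label{eq:match}
\E\Big(\la^{3/2}\sum_cy_c(N_c-\xi_c)\Big)^2\le Cp\la[y]_\la^2,
\end{equation}
where $C$ depends only on $C_0$.
\item[(c)] We have $\sum_cy_c(N_c-\xi_c)=\sum_nd_n$, a finite sum with $d_n\in L^2$ and $\E[d_n\mid\cZ_n]=0$. Each $d_n$ is a function of the auxiliary variables and of the triples $(Z_c,N_c,y_c)$ in rows $\le n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Embedding.} We use Skorokhod's embedding in the following form \cite[Chapter~14]{Kall}. A centered law is the law of $\omega(\tau)$, where $\omega$ is a Brownian motion and $\tau$ is its exit time from an independent random interval. The law of the interval depends measurably on the given law, and $\E\tau=\E\omega(\tau)^2$, $\E\tau^2\le4\E\omega(\tau)^4$.

Apply this to the conditional law of $N_c$ given $Z_c$. By the transfer theorem \cite[Theorem~6.10]{Kall}, we obtain an interval and a Brownian motion $\omega_c$ as functions of $(Z_c,N_c)$ and an auxiliary variable. The motion $\omega_c$ is independent of the pair formed by $Z_c$ and the interval, and
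\[
N_c=\omega_c(\tau_c),\qquad\E\tau_c=p,\qquad\E\tau_c^2\le4C_0p^2 .
\]
We call $(\omega_c(s))_{s\le\tau_c}$ the \emph{tape} of $c$. One more independent Brownian motion, of infinite length, is the \emph{reserve tape}.

\emph{Reading the tapes.} Let $2^{\bar l}\la=1$. For $0\le l\le\bar l$, we say that the $2^l\la$-cells have \emph{level $l$}. Every such cell has a \emph{pool}, which is a list of tapes kept in a fixed order. The pool of a cell of level $0$ consists of its own tape, and is empty if the cell lies outside $\cR$. The cells $b\subset\cR$ of level $0$ are processed row by row, according to three rules.
\begin{itemize}
\item The cell $b$ reads a total length $p$ of tape. It reads from its own pool until that is empty, then from the pool of its parent, and so on up to level $\bar l$, and finally from the reserve tape. A tape is always resumed where reading last stopped.
\item When the time interval of a cell $c$ of level $l<\bar l$ has passed, what is left in its pool is moved to the pool of $\hat c^{\,+}$.
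\item After the last row, we read everything that is left of the finite tapes, and then continue on the reserve tape forever.
\end{itemize}
By the second rule, each pool is complete before it is first used.

Let $\omega$ be the concatenation of the increments in the order in which they are read, and let $\cZ'$ be generated by $\cZ$ and the intervals. There are boundedly many switches between tapes, and each is determined by $\cZ'$ and by what has been read so far. By induction and the strong Markov property, at each switch the unread continuations of the tapes are independent Brownian motions, independent of $\cZ'$ and of what has been read. Hence $\omega$ is a Brownian motion independent of $\cZ'$, and the label of the tape in use is adapted to the filtration generated by $\cZ'$ and $\omega$.

If $b$ is the $k$th cell processed, set $\xi_b=\omega(kp)-\omega((k-1)p)$. These variables are i.i.d.\ $\mathcal N(0,p)$ and independent of $\cZ$. Property (a) holds because a cell never reads a tape from a later row.

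At reading time $s$, let $a(s)$ be the cell whose tape is in use and $b(s)$ the cell that is reading. Put $y_{a(s)}=0$ on the reserve tape and $y_{b(s)}=0$ after the last row. Since every finite tape is read completely,
\begin{equation}\label{eq:read}
\sum_cy_c(N_c-\xi_c)=\int_0^\infty\big(y_{a(s)}-y_{b(s)}\big)\,\dd\omega(s).
\end{equation}
The integrand is adapted and piecewise constant. Let $d_n$ be the part of the integral that belongs to row $n$, the final phase being counted as one more row. Both (b) and (c) follow once we have bounded the expected quadratic variation of \eqref{eq:read}.

\emph{Imbalances.} Define $\Delta(c)=(\tau_c-p)\one_{\{c\subset\cR\}}$ at level $0$, and at higher levels
\[
\Delta(c)=\sum_{b:\,\hat b=c^-}\Delta(b)_+-\sum_{b:\,\hat b=c}\Delta(b)_- .
\]
By induction, $\Delta(c)_+$ is the length of tape left over in the pool of $c$, and $\Delta(c)_-$ is the demand that reaches this pool and is not met by it.

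Let $c$ have level $l$. Then $\Delta(c)$ depends only on the $\tau_b$ whose cells lie in the spatial interval of $c$ and in the time window of length $3\cdot4^l\la^2$ ending with $c$. This follows by induction, as $2\cdot4^{l+1}-4^l+3\cdot4^l\le3\cdot4^{l+1}$. There are at most $3\cdot8^l$ such variables. The recursion from one level to the next is a contraction in $\ell^1$, so $\Delta(c)$ is $1$-Lipschitz in each of them.

Suppose that the window lies in $\cR$. Then $\Delta(c)$ is the same as in the translation-invariant array obtained by giving a tape to every $\la$-cell of the plane. In that array the mean is zero at level $0$ and is multiplied by $8$ at each step, so $\E\Delta(c)=0$. The Efron--Stein inequality now gives
\begin{equation}\label{eq:Delta}
\|\Delta(c)\|_2\le C\,2^{3l/2}p .
\end{equation}

\emph{The quadratic variation.} Put $O(c)=(\bar y_c-\bar y_{\hat c})^2+(\bar y_c-\bar y_{\hat c^{\,+}})^2$ at levels $l<\bar l$, and $O(c)=\bar y_c^{\,2}$ at level $\bar l$. By the choice of $R$, \eqref{eq:Delta} applies to all cells for which $O(c)$ is not identically zero.

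Suppose that $b$ reads the tape of $a$ from a pool of level $i$. The chains $a_0=a$, $a_{l+1}=\hat a_l^{\,+}$ and $b_0=b$, $b_{l+1}=\hat b_l$ then meet at $a_i=b_i$. Telescoping and the Cauchy--Schwarz inequality give
\[
(y_a-y_b)^2\le C\sum_{l<i}2^{l/4}\big(O(a_l)+O(b_l)\big).
\]
For the reserve tape and for the final phase, the same holds with $i=\bar l+1$ and only one of the two chains. A given cell $c$ occurs in this sum as $a_l$ during a total reading time $\Delta(c)_+$, and as $b_l$ during a total reading time $\Delta(c)_-$. By \eqref{eq:CS}, \eqref{eq:Delta} and \eqref{eq:avg},
\begin{align*}
\E\int_0^\infty(y_{a(s)}-y_{b(s)})^2\,\dd s
&\le C\sum_{l\le\bar l}2^{l/4}\sum_{c\text{ of level }l}\E\big[|\Delta(c)|\,O(c)\big]\\
&\le C\sum_{l\le\bar l}2^{l/4}\,2^{3l/2}p\,(2^l\la)^{-2}[y]_\la^2\le Cp\la^{-2}[y]_\la^2 .
\end{align*}
At level $\bar l$ we used $\sum_c\tn{\bar y_c}^2\le[y]_\la^2$ in place of \eqref{eq:avg}.
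\end{proof}

The fourth-moment hypothesis of Lemma~\ref{lem:match} fails when jumps in a cell are rare. The next lemma restores it with the help of an independent Brownian motion.

\begin{Lemma}\label{lem:filter}
Let $X$ be centered and infinitely divisible, with variance $p\in(0,1]$ and L\'evy measure carried by $[-2,2]$. Let $B$ and $\widetilde B$ be standard Brownian motions on $[0,1]$ such that $X,B,\widetilde B$ are independent. Put $Y_s=B_s+sX$, and let $\widehat X_s$ and $\Sigma_s$ be the conditional mean and variance of $X$ given $(Y_r)_{r\le s}$. Define
\begin{gather*}
I_s=Y_s-\int_0^s\widehat X_r\,\dd r,\qquad\Gamma_s=1+(1-s)\Sigma_s,\qquad\theta_s=(1-\Gamma_s^{-2})^{1/2},\\
\dd B'=\Gamma^{-1}\dd I+\theta\,\dd\widetilde B,\qquad\dd B''=\theta\,\dd I-\Gamma^{-1}\dd\widetilde B,\qquad B'_0=B''_0=0 .
\end{gather*}
Then $(I,\widetilde B)$ and $(B',B'')$ are planar Brownian motions in the filtration of $(Y,\widetilde B)$. Moreover, $\dd\widehat X=\Sigma\,\dd I$ and $\sup_s\|\Sigma_s\|_4\le Cp$, and $N=B_1+X-B_1'$ satisfies
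\[
\E[N\mid B']=0,\qquad\E N^2=p,\qquad\E N^4\le Cp^2 .
\]
\end{Lemma}

\begin{proof}
The process $I$ is a continuous martingale in this filtration, so the first claim follows from L\'evy's characterization. By Bayes' formula, the conditional law of $X$ given $(Y_r)_{r\le s}$ has a density proportional to $\exp(xY_s-sx^2/2)$ with respect to the law of $X$. It\^o's formula then gives $\dd\widehat X=\Sigma\,\dd I$.

Let $k(y)=\log\E e^{yX}$. We have $k''(y)\le pe^{2|y|}$, and by integration the same bound holds for $|k'|$ and $k$. Jensen's inequality gives $\E e^{yX-sX^2/2}\ge e^{-1/2}$. Hence
\[
\Sigma_s\le e^{1/2}\big(k''(Y_s)+k'(Y_s)^2\big)e^{k(Y_s)}\le Cpe^{2|Y_s|}\qquad\text{on }\{pe^{2|Y_s|}\le1\}.
\]
Since $\E e^{16|Y_s|}\le C$, the complementary event has probability at most $Cp^8$. Also $\E\Sigma_s^8\le\E X^{16}\le C$. The Cauchy--Schwarz inequality now yields $\E\Sigma_s^4\le Cp^4$.

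The process $Y_s+(1-s)\widehat X_s$ starts at $0$, ends at $B_1+X$ and has differential $\Gamma\,\dd I$. As $\dd I=\Gamma^{-1}\dd B'+\theta\,\dd B''$, we get $N=\int_0^1\Gamma\theta\,\dd B''$. Every square-integrable function of $B'$ is a constant plus an integral against $B'$, so $\E[N\mid B']=0$. It follows that $1+p=\E(B_1'+N)^2=1+\E N^2$. Finally, $\Gamma^2\theta^2\le2\Sigma+\Sigma^2$, and the Burkholder--Davis--Gundy inequality gives $\E N^4\le Cp^2$.
\end{proof}

Call a field \emph{$\rho$-simple} for a filtration if it vanishes outside $[0,T+2]\times[0,4)$ and is constant on $\rho$-cells, its value on each cell being known at the initial time of that cell. The integral of such a field against any noise is a finite sum. We now absorb one class of jumps into a white noise. The second estimate below will allow us to add the errors of different classes as if they were orthogonal.

\begin{Proposition}\label{prop:step}
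Let $\rho\le\la$ be dyadic. Let $U$ be a standard white noise, and let $K$ be an independent L\'evy noise of variance $p\in(0,1]$ with jumps bounded by $2\la^{3/2}$. Let $\cA'\supseteq\cA$ be independent of $(U,K)$. There is a white noise $U'$ of variance $1+p$, constructed causally from $(U,K)$, with the following property. If $\ph$ is $\rho$-simple for the filtration generated by $\cA'$ and $U'$, then $\cE=U(\ph)+K(\ph)-U'(\ph)$ satisfies
\begin{equation}\label{eq:step}
\|\cE\|_2\le C\sqrt{p\la}\,[\ph]_\la,\qquad\big\|\E[\cE\mid\cA',U']\big\|_2\le Cp\sqrt\la\,[\ph]_\la .
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Construction.} For each $\la$-cell $c=[t_c,t_c+\la^2)\times S_c$ in $\cR$, put
\[
B_c(s)=\la^{-3/2}U\big([t_c,t_c+s\la^2)\times S_c\big),\quad s\in[0,1],\qquad X_c=\la^{-3/2}K(c^-).
\]
Let $U^\perp$ be the restriction of $U$ to functions that have, at every time, zero integral over every interval $S_c$. Then $U^\perp$, the Brownian motions $B_c$ and the variables $X_c$ are independent, and $U$ is determined by $U^\perp$ and the $B_c$.

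Apply Lemma~\ref{lem:filter} in each cell, with an auxiliary $\widetilde B_c$, and mark the resulting objects by the index $c$. Let $V$ be the standard white noise obtained from $U$ by replacing each $B_c$ by $B_c'$.

Next apply Lemma~\ref{lem:match}, attaching to $c$ the pair $(B'_{c^-},N_{c^-})$. In the first row of $\cR$ we use auxiliary independent copies instead. We let $\cB$ be generated by $\cA'$, $U^\perp$, the $B'_c$ of the last row and an auxiliary standard white noise $\widetilde H$. Thus $V$ is $\cZ$-measurable. With the resulting $\xi_c$, define
\begin{equation}\label{eq:H}
H(g)=\la^{3/2}\sum_c\bar g_c\,\xi_c+\sqrt p\,\widetilde H(g-P^0_\la g).
\end{equation}
This is a white noise of variance $p$, independent of $(\cA',V)$. We set $U'=V+H$. The construction is causal. In fact, $U'$ up to the end of row $n$ uses $K$ only in rows $<n$.

Let $\cG_t$ be generated by $\cA'$, by all auxiliary variables other than the $\widetilde B_c$, and by $U^\perp$, the $Y_c$ and the $\widetilde B_c$ up to time $t$. Here the parameter $s$ of the cell $c$ corresponds to the time $t_c+s\la^2$. Since $N_c=Y_c(1)-B_c'(1)$, the noise $U'$ is adapted to $(\cG_t)$. By independence of the cells, the $B'_c$ and $B_c''$ are mutually orthogonal $(\cG_t)$-martingales, and $V$ is a $(\cG_t)$-white noise. Given $\cG_R$, the $X_c$ are independent with means $\widehat X_c(1)$ and variances $\Sigma_c(1)$.

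\emph{Decomposition of the error.} Let $\psi_c(s)$ be the average of $\ph(t_c+s\la^2,\cdot)-\bar\ph_{c^-}$ over $S_c$, and let $\Psi_c(s)=\int_0^s\psi_c$. By \eqref{eq:P},
\begin{equation}\label{eq:psi}
\la^3\sum_c\sup_s\tn{\Psi_c(s)}^2\le\la^3\sum_c\int_0^1\tn{\psi_c(s)}^2\,\dd s\le C\la[\ph]_\la^2 .
\end{equation}
Put $y=P^2_\la\ph$. Since $B_c(1)-B_c'(1)=N_c-X_c$, we have
\begin{align*}
U(\ph)-V(\ph)&=\la^{3/2}\sum_c\Big(\int_0^1\psi_c\,\dd(B_c-B_c')+\bar\ph_{c^-}(N_c-X_c)\Big),\\
K(\ph)&=K(\ph-P^0_\la\ph)+\la^{3/2}\sum_c\bar\ph_{c^-}X_c,\\
H(\ph)&=H(\ph-y)+\la^{3/2}\sum_cy_c\xi_c .
\end{align*}
In each cell,
\[
\dd B=\Gamma^{-1}\dd B'+\theta\,\dd B''-(X-\widehat X_1)\,\dd s-\Big(\int_s^1\Sigma\,\dd I\Big)\dd s .
\]
After an integration by parts in the last term, we obtain $\cE=\cE_1+\dots+\cE_6$, where
\begin{align*}
\cE_1&=K(\ph-P^0_\la\ph),&
\cE_2&=-\la^{3/2}\sum_c\Psi_c(1)\big(X_c-\widehat X_c(1)\big),\\
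\cE_3&=\la^{3/2}\sum_c\int_0^1\psi_c\theta_c\,\dd B''_c,&
\cE_4&=\la^{3/2}\sum_c\int_0^1\big(\psi_c(\Gamma_c^{-1}-1)\,\dd B'_c-\Psi_c\Sigma_c\,\dd I_c\big),\\
\cE_5&=\la^{3/2}\sum_cy_c(N_{c^-}-\xi_c),&
\cE_6&=-H(\ph-y).
\end{align*}

\emph{Size of the terms.} In row $n$, the integrand of $\cE_1$ depends on $K$ only through rows $<n$. So $\cE_1$ is an It\^o integral for the filtration of $K$, enlarged initially by $\cA'$, $U$ and the auxiliary variables. The term $\cE_6$ is an It\^o integral for the filtration of $(\cA',V,H)$. By \eqref{eq:P}, both have second moment at most $Cp\la[\ph]_\la^2$. The same bound holds for $\cE_5$ by \eqref{eq:match} and \eqref{eq:P}.

Conditioning on $\cG_R$ gives $\E\cE_2^2=\la^3\sum_c\E[\Psi_c(1)^2\Sigma_c(1)]$. The terms $\cE_3$ and $\cE_4$ are It\^o integrals for $(\cG_t)$, and we have $\theta^2\le2\Sigma$ and $|\Gamma^{-1}-1|\le\Sigma$. By \eqref{eq:CS}, \eqref{eq:psi} and $\|\Sigma\|_4\le Cp$,
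\[
\E\cE_2^2+\E\cE_3^2\le Cp\la[\ph]^2_\la,\qquad\E\cE_4^2\le Cp^2\la[\ph]_\la^2 .
\]
This proves the first estimate in \eqref{eq:step}.

\emph{The conditional expectation.} We have $\E[\cE_2\mid\cG_R]=0$, because $\ph$ is $\cG_R$-measurable. The $\sigma$-field $\cG_R$ depends on $K$ only through its sums over $\la$-cells. By exchangeability, $\E[K(b)\mid\cG_R]$ is therefore the same for all $\rho$-cells $b$ in a given $\la$-cell. Since $\ph-P^0_\la\ph$ has mean zero on that cell, $\E[\cE_1\mid\cG_R]=0$. The term $\cE_4$ is already small enough. It remains to treat $\cE'=\cE_3+\cE_5+\cE_6$.

By It\^o's representation theorem, the variables $F=F_0+V(\chi)+H(\chi)$ are dense in $L^2(\cA'\vee\sigma(U'))$, where $F_0\in L^2(\cA')$ and $\chi$ is an elementary predictable field for the filtration of $(\cA',U')$. They satisfy $\|H(\chi)\|_2\le\sqrt p\,\|F\|_2$.

We claim that $\cE'$ is orthogonal to $F_0+V(\chi)$. For $\cE_3$ and $\cE_6$, this holds because the $B''_c$ and $H$ are orthogonal to $V$ as martingales, in the respective filtrations used above. For $\cE_5$, consider a term $d_n$ from Lemma~\ref{lem:match}(c) and let $t_n=n\la^2$. The variable $F_0+V(\chi\one_{\{t<t_n\}})$ is $\cZ_n$-measurable, hence orthogonal to $d_n$. On the other hand, $d_n$ is $\cG_{t_n}$-measurable, since the pairs attached to rows $\le n$ come from rows $<n$. So $d_n$ is also orthogonal to $V(\chi\one_{\{t\ge t_n\}})$, and the claim follows.

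We conclude that $|\E[\cE'F]|\le\sqrt p\,\|\cE'\|_2\|F\|_2$. This gives the second estimate in \eqref{eq:step}.
\end{proof}

\begin{Theorem}\label{thm:coupling}
Let $L$ be a normalized L\'evy noise. There is a standard white noise $W$, constructed causally from $L$, such that
\[
\E\big(L(\ph)-W(\ph)\big)^2\le C\Lambda[\ph]_0^2
\]
for every $\ph$ that vanishes outside $D$ and is predictable for the filtration generated by $\cA$ and $W$. Here $L(\ph)$ is the It\^o integral for the filtration of $L$, enlarged initially by $\cA$ and the auxiliary variables.
\end{Theorem}

\begin{proof}
If $\Lambda=0$, take $W=L$. If $\Lambda>1/2$, take $W$ independent of $L$. Otherwise, choose $\rho=2^{-m}\in[2\Lambda,4\Lambda)$ and let $\la_j=2^j\rho$. Split $L$ into independent L\'evy noises,
\[
L=L_0+L_1+\dots+L_m+L_\infty .
\]
The noise $L_0$ contains the Gaussian part and the jumps with $|z|\le\rho^{3/2}$. For $1\le j\le m$, the noise $L_j$ contains the jumps with $\la_{j-1}^{3/2}<|z|\le\la_j^{3/2}$, and $L_\infty$ contains those with $|z|>1$. Their variances $p_j$ satisfy
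\begin{equation}\label{eq:pj}
p_0\ge1-\frac\Lambda\rho\ge\frac12,\qquad\sum_{j=1}^mp_j\la_j\le2\Lambda,\qquad p_\infty\le\Lambda .
\end{equation}

For $\rho$-cells $c$, the variables $N_c=\rho^{-3/2}L_0(c^-)$ have variance $p_0$ and $\E N_c^4\le3p_0^2+p_0\le5p_0^2$. Apply Lemma~\ref{lem:match} to them with trivial $Z_c$, and let $U^0$ be the white noise of variance $p_0$ given by \eqref{eq:H}.

For $j=1,\dots,m$, let $s_j=p_0+\dots+p_{j-1}\in[\frac12,1]$. Apply Proposition~\ref{prop:step} with $\la=\la_j$, $U=s_j^{-1/2}U^{j-1}$ and $K=s_j^{-1/2}L_j$, and put $U^j=s_j^{1/2}U'$. If $p_j=0$, simply put $U^j=U^{j-1}$. Finally, let $W=U^m+\sqrt{p_\infty}\,W^\infty$ with an auxiliary standard white noise $W^\infty$.

By It\^o's isometry and \eqref{eq:P}, replacing $\ph$ by $\phi=P^1_\rho\ph$ changes $L(\ph)$ and $W(\ph)$ by at most $C\sqrt\rho\,[\ph]_0$ in $L^2$. Moreover, $[\phi]_\rho\le C[\ph]_0$.

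For $0\le j\le m$, let $\cA_j$ be generated by $\cA$, $W^\infty$, the noises $L_{j+1},\dots,L_m$ and the auxiliary variables of steps $j+1,\dots,m$. It is independent of everything used in steps $0,\dots,j$. By causality, $\phi$ is $\rho$-simple for the filtration generated by $\cA_j$ and $U^j$. Write
\[
L(\phi)-W(\phi)=\cE^0+\sum_{j=1}^m\cE^j+\big(L_\infty(\phi)-\sqrt{p_\infty}\,W^\infty(\phi)\big),
\]
where $\cE^0=L_0(\phi)-U^0(\phi)$ and $\cE^j=U^{j-1}(\phi)+L_j(\phi)-U^j(\phi)$. The last bracket has second moment at most $4p_\infty[\phi]_\rho^2$. With $y=P^1_\rho\phi$,
\[
\cE^0=L_0(\phi-P^0_\rho\phi)+\rho^{3/2}\sum_cy_c(N_c-\xi_c)-U^0(\phi-y).
\]
These three terms are estimated exactly as $\cE_1$, $\cE_5$ and $\cE_6$ above, so $\|\cE^0\|_2\le C\sqrt\rho\,[\phi]_\rho$.

The $\sigma$-fields $\cH_j=\cA_j\vee\sigma(U^j)$ decrease in $j$, and $\cE^j$ is $\cH_{j-1}$-measurable. Hence the variables $\cE^j-\E[\cE^j\mid\cH_j]$, $1\le j\le m$, are orthogonal. By \eqref{eq:step} with $\cA'=\cA_j$,
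\[
\Big\|\sum_{j=1}^m\cE^j\Big\|_2\le C[\phi]_\rho\bigg(\Big(\sum_{j=1}^mp_j\la_j\Big)^{1/2}+\sum_{j=1}^mp_j\sqrt{\la_j}\bigg)\le C\sqrt\Lambda\,[\ph]_0 .
\]
The last step uses the Cauchy--Schwarz inequality, $\sum_jp_j\le1$ and \eqref{eq:pj}.
\end{proof}

\subsection{Upper bounds}

We need the following standard kernel estimates, valid for $\zeta,\zeta'\in D$:
\begin{equation}\label{eq:kernel}
\int_0^\pi G_t(x,y)^2\,\dd y\le Ct^{-1/2},\qquad[g_\zeta]_0\le C,\qquad\int(g_\zeta-g_{\zeta'})^2\le C|\zeta-\zeta'| .
\end{equation}
Indeed, by Parseval's identity, the squared $L^2(\dd y)$-norms of $G_t$, of its first spatial derivatives and of $\partial_tG_t$ are at most $Ct^{-1/2}$, $Ct^{-3/2}$ and $Ct^{-5/2}$. The extension of $G_t(x,\cdot)$ by zero lies in $H^1(\R)$. So a shift by $\eta$ in $x$ or $y$ contributes at most $C\int_0^\infty(t^{-1/2}\wedge\eta^2t^{-3/2})\,\dd t\le C|\eta|$ to the squared norm. A shift by $\eta$ in time contributes at most $C\int_0^{|\eta|}t^{-1/2}\,\dd t+C\int_0^\infty(t^{-1/2}\wedge\eta^2t^{-5/2})\,\dd t\le C|\eta|^{1/2}$.

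\begin{Theorem}\label{thm:upper}
Let $L$ and $W$ be coupled as in Theorem~\ref{thm:coupling}. Let $J$ be a L\'evy noise independent of $L$ and of the auxiliary variables, and let $\sigma>0$. Then
\[
\sup_{\zeta\in D}\E\,|u^{J+\sigma L}(\zeta)-u^{J+\sigma W}(\zeta)|^2\le C\sigma^2\Lambda,
\]
where $C$ depends only on $f$, $T$ and an upper bound for the variance of $J+\sigma L$.
\end{Theorem}

\begin{proof}
Let $\cA$ be generated by $J$, and put $u=u^{J+\sigma L}$ and $v=u^{J+\sigma W}$. For $\chi$ predictable in the filtration of $(J,W)$, we claim that
\begin{equation}\label{eq:mixed}
\tn{W(\chi)}^2+\tn{J(\chi)}^2\le C\int\tn{\chi}^2 .
\end{equation}
For $W$, this follows from the Burkholder--Davis--Gundy and Minkowski inequalities, applied conditionally on $J$. For $J$, realize $(J,W)$ on a product $\Omega_J\times\Omega_W$, so that $\tn{\cdot}$ is the norm of $L^2(\Omega_J;L^4(\Omega_W))$. The space $L^4$ has martingale type $2$, that is, $L^4$-valued martingale differences satisfy $\E\|\sum_id_i\|_{L^4}^2\le C\sum_i\E\|d_i\|_{L^4}^2$; see \cite{Pisier}. Apply this to the differences $\bar\chi_{c^-}J(c)$, with the $\la$-cells ordered row by row. This gives the bound for $J(P^1_\la\chi)$, and we let $\la\to0$ using Fatou's lemma.

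Picard iteration with \eqref{eq:mixed} and \eqref{eq:kernel} shows that $\sup_\zeta\tn{v(\zeta)}\le C$, and then that $\tn{v(\zeta)-v(\zeta')}^2\le C|\zeta-\zeta'|$. The same bounds hold for $f(v)$. Consequently,
\begin{equation}\label{eq:product}
[gf(v)]_0\le C[g]_0\qquad\text{for every deterministic $g$ vanishing outside $D$.}
\end{equation}

By causality, both $u$ and $v$ are predictable for the filtration of $(J,L)$, enlarged initially by the auxiliary variables. Therefore
\[
u(\zeta)-v(\zeta)=(J+\sigma L)\big(g_\zeta(f(u)-f(v))\big)+\sigma\big(L(g_\zeta f(v))-W(g_\zeta f(v))\big).
\]
Let $A(t)=\sup_x\E|u(t,x)-v(t,x)|^2$, which is bounded. It\^o's isometry, Theorem~\ref{thm:coupling}, \eqref{eq:kernel} and \eqref{eq:product} yield
\[
A(t)\le C\int_0^t(t-s)^{-1/2}A(s)\,\dd s+C\sigma^2\Lambda .
\]
We iterate this inequality once and apply Gronwall's lemma.
\end{proof}

\begin{Theorem}\label{thm:sup}
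The coupling of Theorem~\ref{thm:coupling} satisfies \eqref{eq:sup}.
\end{Theorem}

\begin{proof}
Let $e_{k,t}(s,y)=e_k(y)\one_{[0,t]\times[0,\pi]}(s,y)$ and $M^{L}_t=L(e_{k,t}f(u^L))$. As in \cite[Section~3.1]{CD}, the stochastic Fubini theorem and integration by parts give
\[
\langle\overline u^L_t,e_k\rangle=M^L_t-\int_0^tk^2e^{-k^2(t-s)}M_s^L\,\dd s,
\]
and likewise for $W$. By Doob's inequality, $\E\sup_t|M^L_t|^2\le C$ uniformly in $k$. Hence the Fourier series of $\overline u^L$ converges uniformly in $H_{-r}$, almost surely. The left-hand side of \eqref{eq:sup} is at most $4\sum_kk^{-2r}\E\sup_t|M_t^L-M_t^W|^2$. Since $1\wedge(k\Lambda)^{1/3}\le(k\Lambda)^\vartheta$, it suffices to prove that
\begin{equation}\label{eq:mode}
\E\sup_{t\le T}|M^L_t-M^W_t|^2\le C(k\Lambda)^{1/3}\qquad\text{when }k\Lambda\le1 .
\end{equation}

Let $L'$ be $L$ without its compensated jumps of size greater than $1$, and put $A_t=(L'-W)(e_{k,t}f(u^W))$. By Doob's inequality, \eqref{eq:upper} and $q(1)\le\Lambda$, we have $\E\sup_t|M^L_t-M_t^W-A_t|^2\le C\Lambda$. Since $[e_{k,t}]_0^2\le Ck$, Theorem~\ref{thm:coupling} and \eqref{eq:product} give $\E A_t^2\le Ck\Lambda$ for each $t$.

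Divide $[0,T]$ into $n$ equal intervals. We apply Kunita's inequality \cite[Theorem~4.4.23]{App} to the jump part of $A$ and the Burkholder--Davis--Gundy inequality to its Gaussian parts. They show that the oscillation of $A$ on each interval has fourth moment at most
\[
C\Big(n^{-2}+n^{-1}\int_{|z|\le1}z^4\,Q(\dd z)\Big)\le C(n^{-2}+n^{-1}\Lambda).
\]
Therefore $\E\sup_tA_t^2\le Cnk\Lambda+C(n^{-1}+\Lambda)^{1/2}$. The choice $n=\lceil(k\Lambda)^{-2/3}\rceil$ gives \eqref{eq:mode}.
\end{proof}

\subsection{Lower bounds}

Assume that $f(0)\ne0$. By \eqref{eq:kernel}, $\E u^L(t,x)^2\le C\sqrt t$. Hence, for every sufficiently small dyadic $\la_*$, depending only on $f$ and $T$, we have $\la_*^2\le T$ and
\begin{equation}\label{eq:f0}
|\E f(u^L(t,x))-f(0)|\le|f(0)|/2\qquad\text{on }D_*=[0,\la_*^2)\times[0,1).
\end{equation}

Fix $\chi\in C_c^\infty((0,1)^2)$ with $0\le\chi\le1$ and $\int\chi\ge1/4$. For a $\la$-cell $c\subset D_*$, let $\chi_c$ be $\chi$ transported affinely to $c$, and let $\psi_c=-\la^{1/2}(\partial_t+\partial_{xx})\chi_c$. The stochastic Fubini theorem gives
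\begin{equation}\label{eq:weak}
\langle u^L,\psi_c\rangle=\la^{1/2}M_c^L,\qquad\text{where }M^L_c=L\big(\chi_cf(u^L)\big).
\end{equation}

The functions $\psi_c$, taken over all cells of all dyadic widths, satisfy
\begin{equation}\label{eq:Bessel}
\sum_c\langle v,\psi_c\rangle^2\le C\|v\|^2_{L^2(D)} .
\end{equation}
To see this, note that they all have the same $L^2$-norm and integral zero, and that two cells are either nested or disjoint. If $c\subset c'$ have widths $\la\le\la'$, then $\|\psi_c\|_{L^1}\le C\la^{3/2}$, and $\psi_{c'}$ oscillates by at most $C\la(\la')^{-5/2}$ on $c$. So $|\langle\psi_c,\psi_{c'}\rangle|\le C(\la/\la')^{5/2}$. Each $c'$ contains $(\la'/\la)^3$ cells $c$, so the block of the Gram matrix belonging to these two widths has norm at most $C\la/\la'$. Thus the Gram matrix is bounded on $\ell^2$, which is \eqref{eq:Bessel}.

Let $Z$ be the compensated sum of the jumps of $L$ in $c$ with $|z|>\delta$, and let $c_0=|f(0)|/8$. It\^o's isometry gives $\E[M_c^LZ]=q(\delta)\int\chi_c\,\E f(u^L)$. Together with \eqref{eq:f0}, we obtain
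\begin{equation}\label{eq:Z}
|\E[M_c^LZ]|\ge c_0\,q(\delta)\la^3,\qquad\E Z^2=q(\delta)\la^3,\qquad\E|Z|\le2q(\delta)\la^3/\delta .
\end{equation}

\begin{Proposition}\label{prop:lower}
Let $\rho$ be dyadic. Put $\ell=1$ if $f$ is bounded and $\ell=1/\log(e/\rho)$ otherwise. With $w(z)=1\wedge|z|^{2/3}$, let
\[
h_\rho(z)=\ell\wedge\frac{w(z)}{\log^{1/3}(e+w(z)/\rho)} .
\]
Then
\[
\WW^2(u^L,u^W)\ge c\int_\R z^2h_\rho(z)\,Q(\dd z)-C\rho .
\]
\end{Proposition}

\begin{proof}
Let $\la_j=2^j\rho$ and $x_j=4\sqrt{j+1}$. All sums over $j$ below range over those $j\ge0$ with $\la_j\le\la_*\ell$. For a $\la$-cell $c$ and $v\in L^2(D)$, put
\[
n_c(v)^2=\la^3+\la^3\sup f^2\quad\text{if $f$ is bounded},\qquad n_c(v)^2=\la^3+\int_cf(v)^2\quad\text{otherwise}.
\]
Define $F\ge0$ by
\[
F(v)^2=\sum_j\ \sum_{\la_j\text{-cells }c\subset D_*}\Big(|\langle v,\psi_c\rangle|-\la_j^{1/2}x_jn_c(v)\Big)_+^2 .
\]
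In the bounded case, $n_c$ does not depend on $v$. In the unbounded case,
\begin{equation}\label{eq:small}
|n_c(v)-n_c(v')|\le C\|v-v'\|_{L^2(c)},\qquad\sum_j\la_jx_j^2\le C\la_* .
\end{equation}
By \eqref{eq:Bessel}, $F$ is in both cases Lipschitz on $L^2(D)$, uniformly in $\rho$. Hence
\begin{equation}\label{eq:F}
\E F(u^L)^2\le C\,\WW^2(u^L,u^W)+2\,\E F(u^W)^2 .
\end{equation}

\emph{The Gaussian solution.} Fix a $\la_j$-cell $c$ and write $\la=\la_j$. Let $M=M^W_c$, with quadratic variation $A=\int\chi_c^2f(u^W)^2$. We use the method of mixtures \cite{dlP}. Integrating the inequality $\E\exp(\alpha M-\alpha^2A/2)\le1$ over $\alpha\sim\mathcal N(0,\la^{-3})$ gives
\[
\E\Big[(1+A/\la^3)^{-1/2}\exp\Big(\frac{M^2}{2(\la^3+A)}\Big)\Big]\le1 .
\]
We have $\E A\le C\la^3$ and $\la^3+A\le n_c(u^W)^2$. The Cauchy--Schwarz inequality gives $\E\exp(M^2/(4n_c(u^W)^2))\le C$, and so $\PP(|M|>x_jn_c(u^W))\le Ce^{-x_j^2/4}$. Since $\E M^4\le C\la^6$, we get $\E(|M|-x_jn_c(u^W))_+^2\le C\la^3e^{-2j}$. There are $\la_*^2\la_j^{-3}$ cells of width $\la_j$ in $D_*$. By \eqref{eq:weak},
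\begin{equation}\label{eq:FW}
\E F(u^W)^2\le C\sum_j\la_je^{-2j}\le C\rho .
\end{equation}

\emph{The L\'evy solution.} Let $\delta_j=K_0x_j\la_j^{3/2}$, with a large constant $K_0$. Fix a $\la_j$-cell $c$, write $\la=\la_j$ and $q=q(\delta_j)$, and take $Z$ as in \eqref{eq:Z} with $\delta=\delta_j$. Let $u'$ be the solution obtained by removing from the noise the compensated jumps that make up $Z$. It is independent of $Z$, and $\E n_c(u')\le C\la^{3/2}$.

The removed noise has variance $q$ and acts for a time $\la^2$. It\^o's isometry, \eqref{eq:kernel} and Gronwall's lemma therefore give $\sup_{\zeta}\E|u^L(\zeta)-u'(\zeta)|^2\le Cq\la$. By \eqref{eq:Z} and \eqref{eq:small},
\[
x_j\E[n_c(u^L)|Z|]\le x_j\,\E n_c(u')\,\E|Z|+Cx_j(q\la^4)^{1/2}\|Z\|_2\le C\big(K_0^{-1}+\la_*^{1/2}\big)q\la^3 .
\]
The second term is absent when $f$ is bounded. The constant $C$ does not depend on $K_0$ or $\la_*$. We now fix these two numbers so that the right-hand side is at most $c_0q\la^3/2$. Then \eqref{eq:Z} gives
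\[
\E\big[(|M^L_c|-x_jn_c(u^L))_+|Z|\big]\ge c_0q\la^3/2 .
\]
By the Cauchy--Schwarz inequality, $\E(|M^L_c|-x_jn_c(u^L))_+^2\ge c_0^2q\la^3/4$. Summing over the cells, we find
\begin{equation}\label{eq:FL}
\E F(u^L)^2\ge c\int_\R z^2\sum_j\la_j\one_{\{|z|>\delta_j\}}\,Q(\dd z).
\end{equation}

Let $c_1\le\la_*$ be a small constant. If $c_1h_\rho(z)\ge\rho$, there is an admissible $j$ with $c_1h_\rho(z)/2<\la_j\le c_1h_\rho(z)$. For this $j$ we have $x_j^2\le C\log(e+w(z)/\rho)$. Hence $\delta_j^2\le CK_0^2c_1^3w(z)^3<z^2$, provided $c_1$ is small enough. It follows that the inner sum in \eqref{eq:FL} is at least $c_1h_\rho(z)/2-\rho$ for every $z$. Since $\int z^2\,Q(\dd z)\le1$, the assertion follows from \eqref{eq:F}, \eqref{eq:FW} and \eqref{eq:FL}.
\end{proof}

\begin{Theorem}\label{thm:lower}
Part (2) of Theorem~\ref{thm:main} holds.
\end{Theorem}

\begin{proof}
Let $\eta\in(0,1)$ and $A=\Lambda/\log^\gamma(e/\Lambda)$, and choose a dyadic $\rho\in(\eta A/2,\eta A]$. Then $\log(e/\rho)\le C\log(e/\Lambda)\log(e/\eta)$. Since $h_\rho(z)\ge c\,w(z)/\log^\gamma(e/\rho)$, Proposition~\ref{prop:lower} yields
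\[
\WW^2(u^L,u^W)\ge\Big(\frac{c}{\log(e/\eta)}-C\eta\Big)A .
\]
A small fixed $\eta$ gives \eqref{eq:lower}.

For \eqref{eq:lower2}, let $A=\delta^{2/3}$ and choose $\rho$ in the same way. The function $s\mapsto s/\log^{1/3}(e+s/\rho)$ is increasing, and $A\log(e/\rho)\le C\log(e/\eta)$. Hence $h_\rho(z)\ge cA/\log(e/\eta)$ for $|z|>\delta$. The last display then holds with $c\kappa$ in place of $c$, and we choose $\eta$ depending on $\kappa$.
\end{proof}

\subsection{Necessity of the logarithmic gap}

\begin{Theorem}\label{thm:examples}
Part (3) of Theorem~\ref{thm:main} holds.
\end{Theorem}

\begin{proof}
Write $L=\sqrt{1-p}\,W'+\Pi$, where $\Pi$ is a compensated Poisson measure of intensity $p\le e^{-2}$. In view of parts (1) and (2), we need an upper bound in the first case and a lower bound in the second.

\emph{The case $f\equiv1$.} Let $\la$ be the smallest dyadic number with $\la^{-3}\le\frac12\log(1/p)$. For $\la$-cells $c$, let $S_c=\la^{-3/2}(W'(c)+\Pi(c))$. By \eqref{eq:P} and \eqref{eq:kernel}, $u^L(\zeta)=L(g_\zeta)$ differs from
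\[
W'(g_\zeta-P^0_\la g_\zeta)+\la^{3/2}\sum_c\overline{(g_\zeta)}_c\,S_c
\]
by at most $C(p^2+p\la)$ in mean square. Replace each $S_c$ by an optimally coupled standard normal variable, independently for different cells and independently of the first term. This produces a copy of $u^W$. The errors in different cells are independent and centered, so the additional mean-square error is at most $Cd^2$. Here $d$ is the Wasserstein distance between the law of $S_c$ and $\mathcal N(0,1)$.

Replacing $\Pi(c)$ by the indicator that $c$ contains a jump changes $S_c$ by at most $C\la^{-3}(p\la^3)^2\le Cp^2$ in mean square. The resulting law is $(1-\pi_0)\mathcal N(0,1)+\pi_0\mathcal N(\la^{-3/2},1)$ with $\pi_0\le p$. Its relative entropy with respect to $\mathcal N(0,1)$ is at most its $\chi^2$-divergence, which equals $\pi_0^2(e^{\la^{-3}}-1)\le p^{3/2}$. By Talagrand's inequality \cite{Tal}, the squared Wasserstein distance to $\mathcal N(0,1)$ is at most twice the relative entropy. Thus $d^2\le Cp^{3/2}$, and
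\[
\WW^2(u^L,u^W)\le C(p\la+p^{3/2})\le Cp/\log^{1/3}(e/p).
\]

\emph{The case $f(v)=(1-|v|)_+$.} We first show that $|u^W|\le1$. For a test function $\phi$ supported in the interior of $D$, we have $\langle u^W,(\partial_t+\partial_{xx})\phi\rangle=-W(\phi f(u^W))$. This vanishes almost surely on the event that $|u^W|>1$ on the support of $\phi$, because the quadratic variation vanishes there. Using a countable dense family of test functions, we see that the continuous function $u^W$ solves the heat equation in the open set $\{|u^W|>1\}$. Since its initial and boundary values are zero, the maximum principle shows that this set is empty.

Fix a $\la$-cell $c\subset D_*$. We have $\|\psi_c\|_{L^1}=C_1\la^{3/2}$ for a constant $C_1$. So the Lipschitz functional $F(v)=(|\langle v,\psi_c\rangle|-C_1\la^{3/2})_+$ vanishes at $u^W$. By \eqref{eq:weak} and \eqref{eq:Z} with $\delta=1/2$,
\[
\E[F(u^L)|Z|]\ge\la^{1/2}(c_0-4C_1\la)\,p\la^3,\qquad\E Z^2=p\la^3 .
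\]
We fix $\la\le\la_*\wedge c_0/(8C_1)$, independently of $p$. The Cauchy--Schwarz inequality gives $\E F(u^L)^2\ge cp$, and hence $\WW^2(u^L,u^W)\ge cp$.
\end{proof}

\begin{Remark}
The Gaussian part plays no essential role in these examples. By Theorem~\ref{thm:upper} with $J=\Pi$, we may replace $W'$ by a normalized pure-jump noise with jumps bounded by $p^3$. This changes $\WW$ by $O(p)$ and $\Lambda$ by $O(p^2)$. So part (3) also holds for a family of pure-jump noises, as considered in \cite{CD}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AKT} M.~Ajtai, J.~Koml\'os and G.~Tusn\'ady. On optimal matchings. \textit{Combinatorica} \textbf{4} (1984), 259--264.

\bibitem{App} D.~Applebaum. \textit{L\'evy Processes and Stochastic Calculus}, 2nd ed. Cambridge University Press, 2009.

\bibitem{AR} S.~Asmussen and J.~Rosi\'nski. Approximations of small jumps of L\'evy processes with a view towards simulation. \textit{J. Appl. Probab.} \textbf{38} (2001), 482--493.

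\bibitem{BZ} R.~M.~Balan and G.~Zheng. Hyperbolic Anderson model with L\'evy white noise: spatial ergodicity and fluctuation. arXiv:2302.14178.

\bibitem{BQ} V.~Bally and Y.~Qin. Total variation distance between a jump-equation and its Gaussian approximation. arXiv:2109.11208.

\bibitem{CCK} B.~Chen, C.~Chong and C.~Kl\"uppelberg. Simulation of stochastic Volterra equations driven by space--time L\'evy noise. In \textit{The Fascination of Probability, Statistics and their Applications}. Springer, 2016.

\bibitem{CDH} C.~Chong, R.~C.~Dalang and T.~Humeau. Path properties of the solution to the stochastic heat equation with L\'evy noise. \textit{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{7} (2019), 123--168.

\bibitem{CD} C.~Chong and T.~Delerue. Normal approximation of the solution to the stochastic heat equation with L\'evy noise. \textit{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{8} (2020), 362--401. arXiv:1812.00644.

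\bibitem{CR} S.~Cohen and J.~Rosi\'nski. Gaussian approximation of multivariate L\'evy processes with applications to simulation of tempered stable processes. \textit{Bernoulli} \textbf{13} (2007), 195--210.

\bibitem{dlP} V.~H.~de la Pe\~na, M.~J.~Klass and T.~L.~Lai. Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. \textit{Ann. Probab.} \textbf{32} (2004), 1902--1933.

\bibitem{Del} T.~Delerue. Normal approximation of the solution to the stochastic wave equation with L\'evy noise. arXiv:1911.01811.

\bibitem{EMZ} R.~Eldan, D.~Mikulincer and A.~Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. \textit{Ann. Probab.} \textbf{48} (2020), 2494--2524.

\bibitem{Fournier} N.~Fournier. Simulation and approximation of L\'evy-driven stochastic differential equations. \textit{ESAIM Probab. Stat.} \textbf{15} (2011), 233--248.

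\bibitem{Joseph} M.~Joseph. An invariance principle for the stochastic heat equation. arXiv:1706.05564.

\bibitem{Kall} O.~Kallenberg. \textit{Foundations of Modern Probability}, 2nd ed. Springer, 2002.

\bibitem{Kanoria} Y.~Kanoria. Dynamic spatial matching. arXiv:2105.07329.

\bibitem{LW} M.~Le Gall and J.~Wang. Central limit theorem for stochastic nonlinear heat equation with pure-jump L\'evy white noise. arXiv:2609.29023.

\bibitem{Pisier} G.~Pisier. Martingales with values in uniformly convex spaces. \textit{Israel J. Math.} \textbf{20} (1975), 326--350.

\bibitem{Tal} M.~Talagrand. Transportation cost for Gaussian and other product measures. \textit{Geom. Funct. Anal.} \textbf{6} (1996), 587--600.

\bibitem{Villani} C.~Villani. \textit{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{Walsh} J.~B.~Walsh. An introduction to stochastic partial differential equations. In \textit{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV--1984}, Lecture Notes in Math. \textbf{1180}, 265--439. Springer, 1986.

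\end{thebibliography}

\end{document}
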